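\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\AVF}{\operatorname{AVF}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\LieA}{\operatorname{Lie}_{\rm alg}}
\newcommand{\LieAO}{\operatorname{Lie}_{\rm alg}^{\omega}}
\newcommand{\dd}{{\rm d}}

\title[Density properties of affine homogeneous spaces]
{A Short Proof of the Algebraic (Volume) Density Property for Affine Homogeneous Spaces}
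\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a complex linear algebraic group $G$ act transitively on a connected affine variety $X$. Kaliman and Kutzschebauch proved that (1) $X$ has the algebraic density property unless it is a line or a torus, and (2) $X$ has the algebraic volume density property for every $G$-invariant volume form. We give a short proof of both statements. It does not use the earlier results on reductive stabilizers or any existence theorem for compatible pairs. Their place is taken by an elementary lemma on two vector fields with a common first integral.
\end{abstract}

\maketitle

\section{Introduction}

The Anders\'en--Lempert theory \cite{AL}, \cite{Va} constructs holomorphic automorphisms of a manifold from its complete vector fields, that is, from fields whose flow exists for all complex times. For a smooth affine variety $X$ over $\C$, let $\AVF(X)$ be the Lie algebra of algebraic vector fields and $\LieA(X)$ the subalgebra generated by the complete ones. Given a volume form $\omega$ (a nowhere vanishing algebraic form of top degree), let $\AVF_\omega(X)$ be the Lie algebra of divergence-free algebraic fields and $\LieAO(X)$ the subalgebra generated by its complete elements.

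\begin{defi}
The equality $\LieA(X)=\AVF(X)$ is called the \emph{algebraic density property} (ADP). The equality $\LieAO(X)=\AVF_\omega(X)$ is called the \emph{algebraic volume density property} (AVDP).
\end{defi}

Our purpose is to give a simpler proof of the following theorem of Kaliman and Kutzschebauch \cite{KK17}.

\begin{thm}\label{main}
Let a complex linear algebraic group $G$ act transitively on a connected affine variety $X$.

{\rm (1)} If $X$ is isomorphic neither to $\C$ nor to a torus $(\C^*)^k$, then $X$ has ADP.

{\rm (2)} For every $G$-invariant volume form $\omega$, the pair $(X,\omega)$ has AVDP.
\end{thm}

For reductive stabilizers, (1) is due to Donzelli, Dvorsky and Kaliman \cite{DDK}, and (2) to Kaliman and Kutzschebauch \cite{KK16}. The proof in \cite{KK17} builds on both papers. It passes to a finite covering and splits off a torus. It then obtains a compatible pair of vector fields from a theorem of \cite{DDK}, which provides an $SL_2$-action with no fixed points and with three-dimensional general orbits. Spaces fibered over $SL_2/\C^*$ are not covered by that theorem, and they require two further criteria as well as results on the Makar-Limanov invariant. Compatible pairs have since been generalized to compatible tuples \cite{AFHKS}. By \cite{ADFHK}, the standard generators of an $SL_2$-action give a compatible pair or triple exactly when $\C[X]$ contains an irreducible representation of dimension $2$ or $3$. These later criteria concern ADP only, and the last condition fails already for the quotient of $SL_2$ by the normalizer of a maximal torus.

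None of these tools is needed below. We show that if two complete fields $\xi$ and $\eta$ annihilate the same function $f$, then
\[
\xi(h)\eta-\eta(h)\xi+h[\xi,\eta]\in\LieA(X)
\]
for every $h$ in the \emph{algebra} generated by the derivatives $v(f)$, $v\in\LieA(X)$, and similarly for $\LieAO(X)$. If some $SL_2$-action moves $f$, this algebra contains a nonzero ideal. So any nontrivial $SL_2$-action will do, whatever its orbits and whatever the stabilizer in $G$. A second simplification is that a single nonzero $\C[X]$-module always suffices, even when $X$ has a torus factor (Theorem \ref{crit}).

Several ideas are borrowed. The strategy of finding a $\C[X]$-module and spreading it by homogeneity, the formulas \eqref{bracket}, \eqref{delta} and \eqref{classical}, and the division of AVDP into two conditions (A) and (B) come from \cite{KK08} and \cite{KK16}. Linear parts of replicas are used as in \cite{KK08} and \cite{AFKKZ}. Products of more than two kernels appear in \cite{AFHKS}, and highest weight vectors were applied to density questions in \cite{TV}. The higher differences in Lemma \ref{key} resemble the differentiators of \cite{BF}. Our treatment of Condition (B) follows \cite[Section 6]{KK17}, except that we prove directly the two facts quoted there from \cite{Sn} and \cite{KK16}.

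Section \ref{prelim} fixes notation and states the three classical theorems that we use. Section \ref{criterion} contains the criterion, and Section \ref{pairs} the lemma on common first integrals. Sections \ref{secA} and \ref{secB} prove part (2) of Theorem \ref{main}, and Section \ref{secADP} proves part (1).

\section{Affine homogeneous spaces}\label{prelim}

\begin{conv}
We replace $G$ by its identity component and divide by the kernel of the action. Thus $G$ is \textbf{connected} and acts \textbf{faithfully} on $X=G/H$. Put $A=\C[X]$ and $n=\dim X$. We may assume that $n\ge1$.
\end{conv}

\begin{nota}
Let $\cV^k$ be the $A$-module of algebraic sections of $\Lambda^kTX$, so that $\cV^1=\AVF(X)$. Both $A$ and $\cV^k$ are rational $G$-modules. Through its action on $A$, the Lie algebra $\g$ of $G$ becomes a Lie algebra of complete vector fields, and $\xi\in\g$ acts on $\cV^k$ by the Lie derivative $\cL_\xi$.

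A \emph{replica} of a field $\xi$ is a field $g\xi$ with $g\in\Ker\xi\subset A$. If $\xi$ is complete with flow $\phi_t$, then $g\xi$ is complete with flow $x\mapsto\phi_{tg(x)}(x)$. If $\xi$ is divergence-free, so is $g\xi$. Locally nilpotent derivations of $A$ are the same as generators of algebraic $\C_+$-actions. They are complete, and the kernel of a nonzero one has transcendence degree $n-1$ \cite[Chapter 1]{Fr}.
\end{nota}

Apart from textbook facts, we rely only on the following results.

\begin{thm}\label{facts}
{\rm (1) (Mostow \cite{Mo})} A complex linear algebraic group is the semidirect product of its unipotent radical and a reductive subgroup. The latter can be chosen to contain any given reductive subgroup.

{\rm (2) (Rosenlicht \cite{Ro})} A homogeneous space of a connected solvable complex linear algebraic group is isomorphic, as a variety, to some $\C^a\times(\C^*)^b$.

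{\rm (3) (Grothendieck \cite{Gr})} The complex of global algebraic differential forms on a smooth complex affine variety computes its cohomology with coefficients in $\C$.
\end{thm}

\begin{nota}\label{cases}
Write $G=K\ltimes U$ and $H=L\ltimes V$, where $U$ and $V$ are the unipotent radicals and $L\subset K$ are reductive. There are two cases.

(1) \emph{$G$ is solvable.} Then $X\simeq\C^a\times(\C^*)^{n-a}$, with coordinates $z_1,\dots,z_n$. Consider the complete fields $\partial_i=\partial/\partial z_i$ for $i\le a$ and $\partial_i=z_i\,\partial/\partial z_i$ for $i>a$. If $n\ge2$, every monomial is a product $g_1g_2$ with $g_i\in\Ker\partial_i$, so such products span $A$.

(2) \emph{$G$ is not solvable.} Fix any nontrivial homomorphism $SL_2\to G$. It gives fields $E,F,D\in\g$, with $E$ and $F$ locally nilpotent, such that
\[
[E,F]=D,\qquad [D,E]=2E,\qquad [D,F]=-2F.
\]
Fix a highest weight vector $p$ and a lowest weight vector $q$ in one nontrivial irreducible $SL_2$-submodule of $A$. For some integer $\lambda>0$ we have
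\[
E(p)=F(q)=0,\qquad D(p)=\lambda p,\qquad D(q)=-\lambda q,\qquad E(q)\neq0 .
\]
\end{nota}

\begin{lem}\label{frame}
There are a point $x\in X$ and fields $\xi_1,\dots,\xi_n\in\g$ such that the vectors $e_i=\xi_i(x)$ form a basis of $T_xX$ and, for each $i$, every covector annihilating $e_i$ has the form $\dd_xg$ with $g\in\Ker\xi_i$.
\end{lem}

\begin{proof}
Call $\xi\in\g$ \emph{good} if $\Ker\xi$ contains $n-1$ algebraically independent functions. The differentials of such functions are linearly independent at a general point. So it suffices to show that good fields span the tangent spaces of $X$, and then to take $x$ general.

The Lie algebra of the normal subgroup $N=[K,K]U$ is spanned by generators of $\C_+$-subgroups, which are good. Modulo this Lie algebra, $\g$ is spanned by generators $\theta$ of $\C^*$-subgroups. The $N$-orbits are the fibers of the map from $X$ to the torus $G/NH$. If $\theta$ is tangent to these fibers, it is not needed. Otherwise some character of $G/NH$ gives a unit $u\in A$ with $\theta(u)=mu$ for an integer $m>0$. Now $A$ is spanned by functions $g$ with $\theta(g)=lg$, $l\in\mathbb Z$, and for these $g^mu^{-l}\in\Ker\theta$. Hence $A$ is integral over $(\Ker\theta)[u^{\pm1}]$, and $\theta$ is good.
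\end{proof}

\section{Main criterion}\label{criterion}

We shall apply the next statement with $k=1$ for ADP and with $k=2$ for AVDP.

\begin{thm}\label{crit}
Let $M\subset\cV^k$ be a $G$-stable linear subspace such that $\cL_vM\subset M$ for every replica $v$ of an element of $\g$. If $M$ contains a nonzero $A$-submodule, then $M=\cV^k$.
\end{thm}

\begin{proof}
The largest $A$-submodule $M_0=\{P: AP\subset M\}$ of $M$ is nonzero and $G$-stable. It is also stable under the operators $\cL_v$, because $h\cL_vP=\cL_v(hP)-v(h)P$ for $h\in A$. The group $G$ permutes the spaces $W_y=\{P(y):P\in M_0\}$, $y\in X$, transitively. So they are all nonzero.

Take $x,\xi_i,e_i$ from Lemma \ref{frame}, and let $e_1^*,\dots,e_n^*$ be the dual basis. For $i\ne j$ choose $g\in\Ker\xi_i$ with $g(x)=0$ and $\dd_xg=e_j^*$. Evaluating the identity
\[
\cL_{g\xi_i}P=g\,\cL_{\xi_i}P-\xi_i\wedge\iota_{\dd g}P
\]
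at $x$, we see that $W_x$ is stable under $e_i\wedge\iota_{e_j^*}$. This operator is the action of the $(i,j)$ matrix unit on $\Lambda^kT_xX$. The off-diagonal matrix units generate $\fsl_n$, which acts irreducibly on $\Lambda^k\C^n$. Thus $W_y=\Lambda^kT_yX$ for $y=x$, and hence for all $y$. Nakayama's lemma gives $M_0=\cV^k$.
\end{proof}

\section{Vector fields with a common first integral}\label{pairs}

\begin{nota}
For vector fields $\xi,\eta$ and a function $h$ put
\[
\Delta(h;\xi,\eta)=\xi(h)\eta-\eta(h)\xi+h[\xi,\eta].
\]
This expression is $\C$-linear in each argument. By the Leibniz rule,
\begin{equation}\label{bracket}
\Delta(g_1g_2;\xi,\eta)=[g_1\xi,g_2\eta]\qquad\text{if }\ \xi(g_1)=\eta(g_2)=0 .
\end{equation}
\end{nota}

\begin{lem}\label{key}
Let $\fL\subset\AVF(X)$ be a Lie subalgebra. Let $f\in A$ and $\xi,\eta\in\fL$ satisfy
\begin{equation}\label{star}
\xi(f)=\eta(f)=0\qquad\text{and}\qquad f^j\xi,\ f^j\eta\in\fL\quad\text{for all }j\ge0. \tag{$*$}
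\end{equation}
Then $\Delta(h;\xi,\eta)\in\fL$ for every $h$ in the subalgebra of $A$ generated by the space $\fL(f)=\{v(f):v\in\fL\}$.
\end{lem}

\begin{proof}
Let $v\in\fL$. Consider the formal power series
\[
f_t=e^{tv}f=f+t\,v(f)+\cdots,\qquad \eta_t=e^{t\ad v}\eta=\eta+t[v,\eta]+\cdots .
\]
The Leibniz rule gives $\eta_t(f_t)=e^{tv}(\eta(f))=0$ and $f_t^j\eta_t=e^{t\ad v}(f^j\eta)\in\fL[[t]]$. So by \eqref{bracket}
\[
\Delta(f^if_t^j;\xi,\eta_t)=[f^i\xi,\,f_t^j\eta_t]\in\fL[[t]]\qquad(i,j\ge0).
\]
By linearity, $\Delta((f_t-f)^m;\xi,\eta_t)\in\fL[[t]]$ for every $m\geq 0$. The series $(f_t-f)^m$ begins with $t^mv(f)^m$. Taking the coefficient of $t^m$, we therefore get
\[
\Delta(v(f)^m;\xi,\eta)\in\fL .
\]
Finally, since $\fL(f)$ is a vector space, polarization expresses any product of $m$ of its elements as a linear combination of $m$-th powers of its elements.
\end{proof}

\begin{prop}\label{ideal}
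In the setting of Lemma \ref{key}, suppose that $SL_2$ acts on $X$, that $f$ is not $SL_2$-invariant, and that $\fL$ contains all replicas of elements of $\fsl_2$. Then there is a nonzero ideal $I\subset A$ with $\Delta(h;\xi,\eta)\in\fL$ for all $h\in I$.
\end{prop}

\begin{proof}
The conjugates $\gamma\cdot E$, $\gamma\in SL_2$, span $\fsl_2$. Hence the Zariski open set $\Omega=\{\gamma:(\gamma\cdot E)(f)\ne0\}$ is nonempty, and so it is dense in $SL_2$. An irreducible submodule of $A$ with highest weight vector $w$ is therefore spanned by the functions $\gamma\cdot w\in\Ker(\gamma\cdot E)$ with $\gamma\in\Omega$. Since $A$ is the sum of its irreducible submodules, we can find generators $g_1,\dots,g_r$ of the algebra $A$ and fields $\nu_1,\dots,\nu_r\in\fsl_2$ with $\nu_i(g_i)=0$ and $\nu_i(f)\ne0$.

The replicas $g_i^{m}\nu_i$ lie in $\fL$, so $g_i^m\nu_i(f)\in\fL(f)$ for all $m\ge0$. Thus the algebra generated by $\fL(f)$ contains all products
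\[
g_1^{m_1}\cdots g_r^{m_r}\,\nu_1(f)\cdots\nu_r(f).
\]
They span the nonzero ideal $I=\nu_1(f)\cdots\nu_r(f)A$. Now apply Lemma \ref{key}.
\end{proof}

\section{Condition (A)}\label{secA}

\begin{nota}
In this section and the next, $\omega$ is a $G$-invariant volume form. Then $\LieAO(X)$ contains all replicas of elements of $\g$. A field $v$ is divergence-free if and only if the form $\iota_v\omega$ is closed. We call $v$ \emph{exact} if $\iota_v\omega$ is the differential of an algebraic form. AVDP follows from the two conditions below.

\smallskip
(A) Every exact field belongs to $\LieAO(X)$.

(B) Every element of $\AVF_\omega(X)$ is the sum of an exact field and a complete divergence-free algebraic field.
\smallskip

Put $\iota_{\xi\wedge\eta}=\iota_\xi\iota_\eta$. The map $P\mapsto\iota_P\omega$ identifies $\cV^2$ with the module of algebraic $(n-2)$-forms. So the exact fields form the image of the operator
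\[
\delta:\cV^2\to\AVF_\omega(X),\qquad \iota_{\delta P}\,\omega=\dd\,\iota_P\omega .
\]
This operator commutes with $G$ and with Lie derivatives along divergence-free fields. For divergence-free $\xi$ and $\eta$, Cartan's formula gives $\dd\,\iota_\xi\iota_\eta\omega=\iota_{[\xi,\eta]}\omega$. Also $\dd h\wedge\iota_\xi\iota_\eta\omega=\xi(h)\iota_\eta\omega-\eta(h)\iota_\xi\omega$. Hence for such fields
\begin{equation}\label{delta}
\delta(h\,\xi\wedge\eta)=\Delta(h;\xi,\eta).
\end{equation}
This identity is local, so it also holds for rational $h$.
\end{nota}

\begin{prop}\label{A}
Condition {\rm (A)} is satisfied.
\end{prop}

\begin{proof}
For $n=1$ the only exact field is $0$, so let $n\ge2$. We must show that the space $M=\delta^{-1}(\LieAO(X))$ equals $\cV^2$. It is stable under $G$ and under $\cL_v$ for all $v\in\LieAO(X)$. By Theorem \ref{crit}, it suffices to find a nonzero $A$-submodule in $M$. We use Notation \ref{cases}.

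\smallskip
\emph{Case 1: $G$ is solvable.} Let $\omega_0$ be the volume form with $\omega_0(\partial_1,\dots,\partial_n)=1$. We first choose the coordinates so that $\omega/\omega_0$ is constant. If $a\ge1$, the unit $u=\omega/\omega_0$ depends only on $z_{a+1},\dots,z_n$, and we replace $z_1$ by $uz_1$. If $a=0$, then $U$ acts trivially, since all morphisms $\C\to\C^*$ are constant. So $G$ is a torus acting simply transitively, and we take a basis of its characters as coordinates.

The fields $\partial_i$ are now divergence-free. By \eqref{bracket} and \eqref{delta},
\[
\delta(g_1g_2\,\partial_1\wedge\partial_2)=[g_1\partial_1,g_2\partial_2]\in\LieAO(X)\qquad(g_i\in\Ker\partial_i).
\]
Hence $A\,\partial_1\wedge\partial_2\subset M$.

\smallskip
\emph{Case 2: $G$ is not solvable and $E\wedge F\wedge D\ne0$.} Put
\[
f=pq,\qquad\eta=E(f)F-F(f)E .
\]
Then $D(f)=\eta(f)=0$ and $E(f)=pE(q)\ne0$. By \eqref{bracket},
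\[
[p^mE,q^mF]=\Delta(f^m;E,F)=mf^{m-1}\eta+f^mD\qquad(m\ge1).
\]
The fields $p^mE$, $q^mF$ and $f^mD$ are replicas, so $f^{m-1}\eta\in\LieAO(X)$. Thus the pair $(D,\eta)$ satisfies \eqref{star} with $\fL=\LieAO(X)$. By Proposition \ref{ideal} and \eqref{delta}, $M$ contains $I\,D\wedge\eta$ for a nonzero ideal $I$. This module is nonzero because $D\wedge\eta\wedge E=E(f)\,D\wedge F\wedge E\neq0$.

\smallskip
\emph{Case 3: $G$ is not solvable and $E\wedge F\wedge D=0$.} We have $E\wedge D\ne0$, since $E\ne0$ and $E(p)=0\ne D(p)$. So $F$ is a combination of $E$ and $D$ with rational functions as coefficients. The $A$-module $M_1$ generated by $E\wedge D$, $E\wedge F$ and $D\wedge F$ is therefore nonzero and consists of multiples of $E\wedge D$ by rational functions. Both $M_1$ and $M$ are $SL_2$-stable. To prove that $M_1\subset M$, it is thus enough to consider a highest weight vector $P=h\,E\wedge D\in M_1$, say of weight $l$.

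The equations $\cL_EP=0$ and $\cL_DP=lP$ mean that $E(h)=0$ and $D(h)+2h=lh$. By \eqref{delta},
\[
\delta P=E(h)D-D(h)E-2hE=-lhE .
\]
This is a regular divergence-free field. It is locally nilpotent, because $E(h)=0$ implies $(\delta P)^j=(-lh)^jE^j$ on $A$. So it is complete, and $P\in M$.
\end{proof}

\section{Condition (B) and AVDP for affine homogeneous spaces}\label{secB}

Since $L$ is reductive, $B=K/L$ is a smooth affine variety. We need a weak form of a theorem of Snow \cite{Sn}.

\begin{lem}\label{retract}
There is a $K$-equivariant morphism $\pi:X\to B$ which is a homotopy equivalence.
\end{lem}

\begin{proof}
The projections $G/L\to G/H=X$ and $G/L\to G/LU=B$ are $K$-equivariant. They are fiber bundles with contractible fibers $V$ and $U$, hence homotopy equivalences. So it suffices to find a $K$-equivariant algebraic section of the first one and to compose it with the second.

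Let $V=V_0\supset\dots\supset V_r=\{e\}$ be the derived series, and put $H_i=LV_i$. Starting from $\sigma_0={\rm id}_X$, we lift a $K$-equivariant morphism $\sigma_i:X\to G/H_i$ to $G/H_{i+1}$. The group $H_i$ acts on the vector space $Q=V_i/V_{i+1}\simeq H_i/H_{i+1}$ by affine maps. Equivalently, it acts linearly on $Q\oplus\C$, preserving the last coordinate. This representation defines a $G$-equivariant vector bundle $\mathcal E$ on $G/H_i$ with an equivariant surjection $\ell$ onto the trivial line bundle, and $\ell^{-1}(1)=G/H_{i+1}$.

As $X$ is affine, $\ell$ maps the global sections of $\sigma_i^*\mathcal E$ onto $A$. As $K$ is reductive, some $K$-invariant section is mapped to $1$. That section is an equivariant lift $\sigma_{i+1}$ of $\sigma_i$. The last lift $\sigma_r$ is the section we want.
\end{proof}

\begin{prop}\label{B}
Condition {\rm (B)} is satisfied.
\end{prop}

\begin{proof}
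Since $B$ is $K$-homogeneous, $\pi$ is a holomorphic fiber bundle, and its fibers are all isomorphic to one smooth affine variety $Y$. By the homotopy exact sequence, $Y$ is connected and simply connected. Let $v\in\AVF_\omega(X)$.

Suppose that $Y$ is a point, so that $K$ is transitive on $X$. The $K$-module $\AVF_\omega(X)$ is completely reducible. Hence $v=w+\sum_i[\xi_i,v_i]$, where $w$ and the $v_i$ are divergence-free, $w$ is $K$-invariant, and the $\xi_i$ lie in the Lie algebra of $K$. Each bracket $[\xi_i,v_i]=\delta(\xi_i\wedge v_i)$ is exact. Translating one local integral curve of $w$ by $K$, we see that the flow of $w$ exists on all of $X$ for $|t|<\varepsilon$, with a single $\varepsilon>0$. So $w$ is complete.

Suppose that $\dim Y\ge1$. By Lemma \ref{retract} and Theorem \ref{facts}(3), subtracting an exact field from $v$ leaves a field $w$ with $\iota_w\omega=\pi^*\beta$, where $\beta$ is a closed algebraic $(n-1)$-form on $B$. If $\dim Y\ge2$, then $\dim B<n-1$, so $w=0$. If $\dim Y=1$, then each fiber $\pi^{-1}(b)$ is a simply connected smooth affine curve, that is, a line with a coordinate $z$. Choose a nonzero $\mu\in\Lambda^{n-1}T_b^*B$. Along this line, $\pi^*\beta$ is a constant multiple of $\pi^*\mu$. Also $\iota_{\partial/\partial z}\omega=u\,\pi^*\mu$ along the line, where $u$ is a polynomial in $z$ without zeros, hence a nonzero constant. So along each fiber $w$ is a constant multiple of $\partial/\partial z$, and $w$ is complete.
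\end{proof}

Propositions \ref{A} and \ref{B} together prove Theorem \ref{main}(2).

\section{ADP for affine homogeneous spaces}\label{secADP}

\begin{proof}[Proof of Theorem \ref{main}{\rm (1)}]
The space $M=\LieA(X)\subset\cV^1$ is stable under $G$ and under brackets with complete algebraic fields. By Theorem \ref{crit}, it suffices to find a nonzero $A$-submodule in it. We again use Notation \ref{cases}.

Let $G$ be solvable. As $X$ is neither a line nor a torus, $a\ge1$ and $n\ge2$. For $g_i\in\Ker\partial_i$ we have
\begin{equation}\label{classical}
[g_1\partial_1,\,z_1g_2\partial_2]-[z_1g_1\partial_1,\,g_2\partial_2]=g_1g_2\,\partial_2 .
\end{equation}
The four fields on the left are replicas of the complete fields $\partial_1$, $\partial_2$ and $z_1\partial_1$. Hence $A\partial_2\subset\LieA(X)$.

Let $G$ be non-solvable. Put $s=F(p)$, so that $E(s)=D(p)=\lambda p$. The fields $p^jE$ are replicas. The fields $p^jsE$ are complete as well. Indeed, if $\phi_\tau$ is the flow of $E$, then the orbit map $\tau\mapsto\phi_\tau(x)$ carries the complete field $p(x)^j\bigl(s(x)+\lambda p(x)\tau\bigr)\,\partial/\partial\tau$ on $\C$ to $p^jsE$. So the pair $(E,sE)$ satisfies \eqref{star} with $f=p$ and $\fL=\LieA(X)$. Since
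\[
\Delta(h;E,sE)=h\,[E,sE]=\lambda hp\,E,
\]
Proposition \ref{ideal} gives a nonzero ideal $I$ with $IpE\subset\LieA(X)$.
\end{proof}

\end{document}
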